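# On the Degrees of Freedom of Infinite Derivative Gravity Beyond Maximally Symmetric Backgrounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The form factors of infinite derivative gravity can be chosen so that only the graviton propagates around Minkowski or de Sitter space. We prove that no non-polynomial choice keeps the number of degrees of freedom finite on all curved backgrounds. We treat the full quadratic-curvature action, with three arbitrary entire form factors and minimally coupled matter. If any form factor is non-polynomial, the Einstein static universe carries infinitely many ghosts at all but finitely many radii. Neither the Lichnerowicz operator nor local curvature terms remove them. In vacuum, with form factors built from the d'Alembertian, a non-polynomial Ricci or Weyl form factor gives infinitely many ghosts on every non-degenerate Nariai spacetime. For the Gaussian and Kuz'min–Tomboulis models, the growth rates on the Einstein static universe are unbounded at every radius. General relativity, Gauss–Bonnet and $f(R)$ gravity serve as checks.

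## 1 Introduction

Infinite derivative gravity (IDG) supplements the Einstein–Hilbert action with terms quadratic in the curvature that contain entire functions of $\Box$ [1, 2]. The flat-space graviton propagator is then multiplied by a function without zeros or poles. This improves its ultraviolet behaviour without adding a ghost.

Teimouri's thesis [3] asked whether this economy of modes holds in the theory as a whole. It gave a Hamiltonian count of three degrees of freedom for a Gaussian model of the form $R+RF(\Box)R$. It left open both the full action and backgrounds other than flat space.

The count in [3] keeps only the real root of the pole condition $e^{k^2/M^2}=1/3$, whose roots are $k^2=M^2(-\log 3+2\pi ij)$, $j\in\mathbb Z$. In flat space the complex roots can be removed by choosing a different form factor. The question is whether any choice works on curved backgrounds as well.

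We answer it in the negative for the full action, with no assumption on the growth of the form factors. The idea is to compare spatial harmonics. A form factor can be tuned to one dispersion relation, but it enters infinitely many, and Borel's theorem on exponentials makes the tunings incompatible.

### 1.1 Summary of results in the literature

*Positive results.* Ghost-free form factors on (anti-)de Sitter space were found in [4]. Form factors depending on both $\Box$ and $R$ achieve this for every value of the de Sitter curvature [5]. With the Lichnerowicz operator and no Weyl term, vacuum perturbations reduce to those of general relativity on Ricci-flat and maximally symmetric backgrounds [6, 7]. Matter can be included in this construction through non-minimal couplings [8]. The second variation around conformally flat backgrounds with parallel curvature was studied in [9], where a ghost-free special case was also found.

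*Background-induced states.* Form factors tuned to one background typically give infinitely many complex masses on another [10, 11]. Tokareva [11] showed this on de Sitter space, noted that retuning removes these states, and expressed the expectation that no tuning works on all backgrounds. Modesto and Orlando [12] used Picard's theorem to obtain infinitely many unstable de Sitter modes in a non-local Starobinsky model. These are the closest earlier works. Both start from a prescribed tuning, whereas Theorems 1 and 3 below exclude every tuning in their class of actions.

*Other mechanisms.* Extra poles can also come from loop corrections [13], and Woodard [14] has argued for extra solutions of infinite frequency. Our modes are classical and have finite frequency.

### 1.2 Organisation

Section 2 sets up the counting. Section 3 treats the Einstein static universe and Section 4 the Nariai vacuum. Section 5 concludes. The variation of the Weyl tensor on Nariai spacetime is computed in Appendix A.

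## 2 Preliminaries

### 2.1 The action

We work in four dimensions with signature $(-+++)$ and consider

$$
I=\frac{M_P^2}{2}\int\!\sqrt{-g}\,\Big[R-2\Lambda+RF_R(\Box)R+S_{\mu\nu}F_S(\Box_\xi)S^{\mu\nu}+C_{\mu\nu\rho\sigma}F_C(\Box)C^{\mu\nu\rho\sigma}\Big]+I_{\rm m}. \tag{2.1}
$$

Here $S$ is the traceless Ricci tensor, $C$ is the Weyl tensor, and matter is minimally coupled. The form factors are entire and real on the real axis. The operator $\Box_\xi=\Box+\xi\mathcal R$ is defined by

$$
(\mathcal RX)_{\mu\nu}=2R_{\mu\rho\nu\sigma}X^{\rho\sigma}-R_\mu{}^\rho X_{\rho\nu}-R_\nu{}^\rho X_{\rho\mu}.
$$

The value $\xi=1$ gives minus the Lichnerowicz operator. The value $\xi=0$ gives the action of [3], with

$$
M_P^2\,(F_R,F_S,F_C)=\big(F_1+\tfrac14F_2+\tfrac16F_3,\;F_2+2F_3,\;F_3\big).
$$

The flat-space spin-2 kinetic operator is $\Box\,a(\Box)$, where

$$
a(z)=1+z\Phi(z),\qquad \Phi=F_S+2F_C .
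$$

The Gauss–Bonnet density $C^2-2S^2+R^2/6$ is topological. Hence a constant multiple of $(\frac16,-2,1)$ may be added to $(F_R,F_S,F_C)$.

### 2.2 Counting the degrees of freedom

As in [3], the form factors act through their power series. A *sector* is a family of perturbations $h$, with a fixed spatial harmonic, on which each term of the linearised field equations acts as a polynomial in one eigenvalue. In the sectors used below the series converges, and the equations reduce to $\mathcal Dh=0$ with $\mathcal D$ a real entire function.

Each zero of this *kinetic function* gives smooth solutions of the linearised equations and counts as one mode. We read $\mathcal D$ off the quadratic action for compactly supported perturbations, treating the eigenvalue as an operator.

As usual [15], a zero is called a *ghost* if it is non-real, if it is multiple, or if the residue of $1/\mathcal D$ has the wrong sign. We call an entire function *tame* if it vanishes identically or has finitely many zeros. Equivalently, it is a polynomial times $e^\gamma$ with $\gamma$ entire.

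**Lemma 1.** *A kinetic function that is not tame has infinitely many ghosts.*

*Proof.* Otherwise all but finitely many of its zeros are real and simple. But $\mathcal D'$ changes sign between consecutive simple real zeros, so both signs occur infinitely often. ∎

### 2.3 Second variation

Write $F(z)=f_0+f_1z+z^2G(z)$. For a formally self-adjoint operator $\mathcal O$,

$$
\int XF(\mathcal O)X=f_0\int X^2+f_1\int X\mathcal OX+\int(\mathcal OX)\,G(\mathcal O)\,(\mathcal OX). \tag{2.2}
$$

If $\mathcal OX$ vanishes on the background, the last term requires only the first variation of $\mathcal OX$. For a constant $\bar R$ and $r_0=F_R(0)$, we also have, up to a total derivative,

$$
RF_R(\Box)R=(R-\bar R)F_R(\Box)(R-\bar R)+2r_0\bar RR-r_0\bar R^2. \tag{2.3}
$$

### 2.4 Entire functions with finitely many zeros

We use **Borel's theorem** in the following form [16, Theorem 1.51]. If $\gamma_1,\dots,\gamma_N$ are entire and no two differ by a constant, then the functions $e^{\gamma_j}$ are linearly independent over the field $\mathbb C(z)$ of rational functions.

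Let $\mathcal E$ be the $\mathbb C(z)$-span of all $e^\gamma$ with $\gamma$ entire and non-constant. Borel's theorem gives

$$
\mathcal E\cap\mathbb C(z)=\{0\}. \tag{2.4}
$$

The next lemma is a version of Rémoundos's theorem on exceptional values of algebroid functions [17].

**Lemma 2.** *Let $A_0,\dots,A_\nu$ be entire, and let $t_1,\dots,t_{2\nu+1}$ be distinct polynomials. If every $D_j=\sum_iA_it_j^{\,i}$ is tame, then all the $A_i$ lie in $\mathbb C(z)e^\gamma$ for a single entire $\gamma$.*

*Proof.* For any set $J$ of $\nu+2$ indices,

$$
\sum_{j\in J}\frac{D_j}{\prod_{k\in J,\,k\ne j}(t_j-t_k)}=0 .
$$

Group the non-zero $D_j$ into classes whose exponents differ by constants. If there are at least two classes, the smallest has at most $\nu$ members. Choose $J$ to contain one index from that class and $\nu+1$ indices from outside it. The relation then contradicts Borel's theorem. So there is at most one class, and we solve a Vandermonde system for the $A_i$. ∎

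## 3 Einstein static universe

In this section we compute the kinetic function of tensor perturbations, test it on local theories, and count its zeros.

### 3.1 Background

Take $\mathbb R\times S^3$, with spatial curvature $K>0$ and unit time direction $u$. Then

$$
R=6K,\qquad S_{\mu\nu}=2Ku_\mu u_\nu+\tfrac K2g_{\mu\nu},\qquad C=0,\qquad \mathcal RS=0 .
$$

Write $F_S(z)=s_0+s_1z+z^2G(z)$, and replace $s_0S^2$ by $s_0(C^2/2+R^2/12)$. By (2.3), the coefficient of $R$ becomes

$$
c=1+K(12r_0+s_0).
$$

All other curvature terms have vanishing first variation. They are quadratic in quantities that vanish on the background, except for $S\mathcal RS$, whose variation $8K^2u^\mu u^\nu\delta R_{\mu\nu}$ is a total derivative.

The background is therefore an exact solution for every $K$ and $\Lambda$, including $\Lambda=0$, when supported by a suitable barotropic perfect fluid. The density and pressure sum to $2cM_P^2K$, which is positive at all large radii.

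### 3.2 Tensor perturbations

Let $g_{ij}=(\bar g\,e^h)_{ij}$, where $h$ is transverse and traceless on $S^3$ and

$$
\Delta h=-(n^2-3)Kh,\qquad n=3,4,\dots
$$

These perturbations are gauge invariant. They preserve the volume form and hence the fluid action. No scalar or vector on $S^3$ can be formed linearly from $h$, so each harmonic is a sector.

Let $x=\omega^2$ be the eigenvalue of $-\partial_t^2$, and set

$$
z=x-(n^2-3)K,\qquad m=z-2K,\qquad z_\xi=z-6\xi K .
$$

Then $\Box h=zh$ and $\Box_\xi h=z_\xi h$. We write $\simeq$ for the coefficient of $h_{ij}h^{ij}$ after integration by parts. The $3+1$ decomposition gives

$$
\delta R=0,\qquad \delta S^i{}_j=-\tfrac m2h^i{}_j,\qquad \delta R_{i0j0}=\tfrac x2h_{ij},\qquad \nabla_iu_j=\tfrac12\dot h_{ij},
$$

$$
R\simeq\tfrac m4,\qquad R_{\mu\nu}u^\mu u^\nu\simeq-\tfrac x4 .
$$

*Weyl term.* The electric part of $C$ is $(\frac x2-\frac m4)h$. The magnetic part is $\frac12\operatorname{curl}\dot h$, where $\operatorname{curl}^2=n^2K=x-m+K$. The operator $\Box$ acts on both parts as $z$, and $C^2$ is eight times the difference of their squares. Hence

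$$
CF_C(\Box)C\simeq\tfrac12WF_C(z),\qquad W=m^2-4Kx .
$$

*Ricci term.* To first order, $S=2Kuu+\frac K2g-\frac m2h$, so

$$
\nabla_\lambda S_{\mu\nu}=-\tfrac m2\nabla_\lambda h_{\mu\nu}+K(\dot h_{\lambda\mu}u_\nu+u_\mu\dot h_{\lambda\nu}).
$$

It follows that

$$
\delta(\Box S)=-\tfrac12mz\,h,\qquad S\Box S\simeq\tfrac14m^2z+2K^2x .
$$

The operator $\mathcal R$ is symmetric and annihilates $g$. It satisfies $\mathcal Rh=-6Kh$ and $\mathcal R(uu)=xh$ to first order, and $uu\cdot\mathcal R(uu)=2R_{\mu\nu}u^\mu u^\nu$ exactly. Therefore

$$
\delta(\mathcal RS)=K(3m+2x)h,\qquad S\mathcal RS\simeq-2K^2x-2Kmx-\tfrac32Km^2 .
$$

In particular $\delta(\Box_\xi S)=-\frac12Ph$, where $P=mz_\xi-4\xi Kx$.

By (2.2), the quadratic action is $\frac{M_P^2}{8}\int h\mathcal Dh$, with

$$
\mathcal D=Q+2WF_C(z)+P^2G(z_\xi), \tag{3.1}
$$

$$
Q=cm+s_0W+s_1\big[m^2z_\xi-8\xi Kmx+8(1-\xi)K^2x\big].
$$

For $\xi=0$ this becomes

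$$
\mathcal D=A+xB,\qquad A=m\,(c+m\Phi),\qquad B=-4K\,(s_0-2Ks_1+2F_C). \tag{3.2}
$$

### 3.3 General relativity, Gauss–Bonnet and $f(R)$ gravity

For the Einstein–Hilbert action, $\mathcal D=m$, which gives the known frequencies $\omega^2=(n^2-1)K$. The Gauss–Bonnet values give $c=1$ and $\Phi=B=0$, and leave this unchanged.

For $f(R)=R+r_0R^2$ we find $\mathcal D=f'(\bar R)\,m$, with the same frequencies, in agreement with [18]. Conformal gravity gives $\mathcal D\propto W$, whose zeros are $\omega^2=(n\pm1)^2K$. At $K=0$ we recover $\mathcal D=z\,a(z)$.

### 3.4 Number of degrees of freedom

**Theorem 1.** *Consider the action (2.1) on the Einstein static universe.*

1. *Suppose $F_S$ or $F_C$ is not a polynomial. For every $K>0$, with at most one exception, all but finitely many tensor harmonics carry infinitely many ghosts. At most two values of $n$ fail if $\xi=0$, and at most four if $\xi\neq0$.*
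2. *Suppose $F_S$ and $F_C$ are polynomials and $F_R$ is not. For all but finitely many $K$, the homogeneous isotropic sector carries infinitely many ghosts.*

*Thus the number of modes per harmonic is finite on all these backgrounds if and only if all three form factors are polynomials.*

*Proof of 1 for $\xi=0$.* Call $K$ exceptional if three harmonics are tame. Apply Lemma 2 to (3.2) with $t_j=z+(n_j^2-3)K$. At an exceptional $K$, it gives $A,B\in\mathbb C(z)e^\gamma$.

If $\Phi$ is not a polynomial, then $\gamma$ is non-constant and

$$
\Phi+\frac{c(K)}{z-2K}\in\mathcal E .
$$

Given two exceptional values $K_1\ne K_2$, subtraction and (2.4) yield

$$
\frac{c(K_1)}{z-2K_1}=\frac{c(K_2)}{z-2K_2}.
$$

This forces $c(K_1)=c(K_2)=0$, which is impossible because $c$ is affine in $K$ and $c(0)=1$.

If $\Phi$ is a polynomial, then $F_C$ is not, so the form of $B$ makes $\gamma$ non-constant. The polynomial $A$ must then vanish, which gives $c(K)=0$. In both cases at most one $K$ is exceptional, and Lemma 1 completes the argument.

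*Proof of 1 for $\xi\ne0$.* Let $c(K)\ne0$. As polynomials in $x$ over $\mathbb C(z)$, $P^2$ has degree two, $W$ has degree one, and $Q$ has degree at most one. At the root $x=m^2/4K$ of $W$, we have $Q=cm+O(m^2)\not\equiv0$. So $Q$, $W$ and $P^2$ are linearly independent over $\mathbb C(z)$.

Suppose five harmonics are tame. Lemma 2 puts the three coefficients of $\mathcal D$ in one space $\mathbb C(z)e^\gamma$. By the independence just shown, that space contains $1$, $F_C(z)$ and $G(z_\xi)$. Hence $\gamma$ is constant, and $F_C$ and $G$ are polynomials, contrary to hypothesis.

*Proof of 2.* Let the scale factor be $e^{\alpha(t)}/\sqrt K$, with $\alpha\propto e^{-i\omega t}$ and $z=\omega^2$. For $\omega\neq0$, the lapse equation follows from the equation for $\alpha$ by the Bianchi identity. The Weyl tensor vanishes and $\delta R=-6(z+2K)\alpha$. By (2.3), the kinetic function is

$$
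\mathcal D_0=36(z+2K)^2F_R(z)+Q_K(z),
$$

where $Q_K$ is a polynomial.

The Einstein–Hilbert term contributes $-6z$ to the $z$-dependent part of $Q_K$. The fluid and $\Lambda$ contribute terms independent of $z$. By dimensional analysis, the remaining terms are monomials of degree at least two in $(z,K)$.

Thus $Q_K'(-2K)$ is a polynomial in $K$ with constant term $-6$. For all but finitely many $K$, the rational function $\rho_K=Q_K/[36(z+2K)^2]$ therefore has a pole at $-2K$ and no other pole.

If $\mathcal D_0$ is tame, then $F_R+\rho_K\in\mathcal E$. By (2.4), two such values of $K$ would have the same $\rho_K$, which is impossible.

Finally, polynomial form factors give a local theory with polynomial kinetic functions. ∎

The exceptional radius in part 1 can occur. Take $\xi=0$, $F_R=F_C=0$ and

$$
F_S=\frac{e^{z^2(z-2K_0)/M^6}-1}{z-2K_0}.
$$

At $K=K_0$, every tensor harmonic has only the graviton zero.

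**Corollary.** *Let $\xi=0$. If no tensor harmonic has a ghost at two different radii, then $F_S=-2F_C$ is constant. The Ricci and Weyl terms then reduce to Gauss–Bonnet and $R^2$ terms.*

*Proof.* By Theorem 1, $F_S$ and $F_C$ are polynomials. Two zeros would include a ghost, so $\deg\mathcal D\le1$ for every $n$. Hence $B$ and $A+zB$ have degree at most one. This gives $F_C=c_0+c_1z$ and $\Phi=8Kc_1$. Two values of $K$ force $c_1=\Phi=0$. ∎

### 3.5 Local curvature terms

Local terms are often added to (2.1) to make the quantum theory finite; see [12]. They do not remove the ghosts.

**Proposition.** *Add to the Lagrangian any parity-even scalar polynomial in the Riemann tensor and its covariant derivatives that is at least quadratic in the curvature. Theorem 1 then holds with "finitely many" in place of the bounds one, two and four.*

*Proof.* The background remains a solution for a suitable fluid. The new terms add to $Q$ a polynomial in $(z,x,K)$ whose monomials have degree at least two. Part 2 is therefore unchanged. For part 1, suppose infinitely many harmonics are tame. Lemma 2 puts all coefficients of $\mathcal D$, as a polynomial in $x$, in one space $\mathbb C(z)e^\gamma$.

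For $\xi\ne0$, form the determinant of the coefficients of $1,x,x^2$ in $Q,W,P^2$. Its lowest homogeneous part is $-64\xi^2K^3m$. It is thus a non-zero element of $\mathbb C(z)$ for all but finitely many $K$, and the earlier argument applies.

For $\xi=0$, the coefficient of $x$ is $-8KF_C$ plus a polynomial. The coefficient $A$ of $x^0$ is $m^2\Phi$ plus a polynomial. Moreover, $A'(2K)$ is a polynomial in $K$ with constant term $1$. For all but finitely many $K$, it follows that $A\not\equiv0$ and that $A/m^2-\Phi$ has its only pole at $2K$. These are the two facts used in the earlier argument. ∎

### 3.6 Choice of form factor and growth rates

We now take $\xi=0$ and a model whose spin-2 sector is ghost-free in flat space:

$$
\Phi=\frac{e^{\gamma(z)}-1}{z},\qquad \gamma(0)=0,\qquad F_C=\tfrac\theta2\Phi . \tag{3.3}
$$

The Ricci basis is $\theta=0$ and the Weyl basis is $\theta=1$. The function $F_R$ is arbitrary.

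**Theorem 2.** *Suppose $\operatorname{Re}\gamma(z)/\sqrt{|z|}$ is unbounded at infinity along some ray other than the positive real axis. For every $K>0$ and every $n$ with $\theta(n^2-3)\ne1$, the growth rates $\operatorname{Im}\omega$ of the tensor modes are unbounded. In the Ricci and Weyl bases this holds for every harmonic.*

*Proof.* By (3.2), $z\mathcal D=P_1e^\gamma-P_2$, where

$$
P_1=m^2-4\theta Kx,\qquad P_2=P_1-z\big[cm-4Kx(s_0-2Ks_1)\big].
$$

Neither polynomial is zero, since $P_1(0)=P_2(0)=4K^2[1-\theta(n^2-3)]$.

Suppose the growth rates are bounded. Then $f=P_1e^\gamma/P_2$, as a function of $\omega$, is holomorphic and omits $0$ and $1$ in some half-plane $\operatorname{Im}\omega>b$.

Schottky's theorem, in Ahlfors's form [19], states that such a function on the unit disc obeys

$$
\log|f(s)|\le\frac{1+|s|}{1-|s|}\,\big(7+\log^+|f(0)|\big).
$$

Applying it to $f$ and $1/f$ on the half-plane gives

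$$
\big|\log|f|\big|\le\text{const}\cdot\frac{1+|\omega|^2}{\operatorname{Im}\omega-b}.
$$

Along the given ray, $\arg\omega$ tends to a limit in $(0,\pi)$, so the right-hand side is $O(\sqrt{|z|})$. Since $\log|P_1/P_2|=O(\log|z|)$, this contradicts the hypothesis. ∎

Every non-constant polynomial $\gamma$ satisfies the hypothesis. So do the Kuz'min–Tomboulis functions [1]

$$
\gamma(z)=\beta\int_0^{\pi_0(z)}\frac{1-e^{-s}}{s}\,ds ,
$$

where $\beta>0$ and $\pi_0$ is a non-constant real polynomial with $\pi_0(0)=0$. Indeed, on a ray where $\arg\pi_0\to3\pi/4$, we have $\gamma\sim\beta e^{-\pi_0}/\pi_0$, which grows exponentially while its phase rotates.

For all these models, no bound on finitely many derivatives of a perturbation in the past controls its size at a later time. The linearised problem is ill posed in this sense, even within a single harmonic and at arbitrarily small curvature.

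As an example, take the Gaussian model $\gamma=-z/M^2$, $\theta=0$, $F_R=-\Phi/4$, which has only the graviton in flat space. Here

$$
\lim_{z\to\infty}\frac{P_2}{P_1}=-\eta,\qquad \eta=\frac{6K}{M^2}+\frac{4K^2}{M^4}.
$$

Hurwitz's theorem then gives zeros

$$
z_j=M^2\log(1/\eta)+(2j+1)\pi iM^2+o(1),\qquad j\to\infty,
$$

with growth rates $\operatorname{Im}\omega_j\sim M\sqrt{\pi j}$.

## 4 Nariai spacetime

The ghosts of Section 3 might be attributed to the fluid. In this section we remove all matter and set $\xi=0$ and $\Lambda>0$.

### 4.1 Axial perturbations

Nariai spacetime is $dS_2\times S^2$, where both factors have curvature $K=\Lambda$. We use the Gauss–Bonnet term to set $F_C(0)=0$. With this normalisation, define

$$
f_1=F_C'(0),\qquad c=1+8KF_R(0).
$$

By (2.2) and (2.3), the Lagrangian is $c(R-2K)$ plus terms quadratic in $R-4K$, $S$ and $\nabla C$. Nariai spacetime is therefore an exact solution.

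Indices $a,b$ refer to $dS_2$ and $A,B$ to $S^2$. Let $Y$ be a spherical harmonic with $\ell\ge2$, and set

$$
q=\ell(\ell+1)K,\qquad \tilde q=q-2K,\qquad w_A=\epsilon_A{}^B\nabla_BY,\qquad \tau_{AB}=\nabla_{(A}w_{B)} .
$$

For a scalar $\phi$ on $dS_2$, let $p$ be the eigenvalue of $-\nabla_a\nabla^a$, and put $y=-p-\tilde q$. We consider perturbations $h_{ab}=0$, $h_{aA}=v_aw_A$, $h_{AB}=\psi\tau_{AB}$ of two kinds:

$$
\text{I:}\quad v_a=\epsilon_a{}^b\nabla_b\phi,\ \ \psi=0;\qquad\qquad
\text{II:}\quad v_a=\nabla_a\phi,\ \ \psi=-2p\phi/\tilde q .
$$

Both are transverse and traceless, with $\delta R=0$ and $\delta S=-\frac y2h$. Non-zero perturbations with $y\ne0$ are therefore not pure gauge.

Covariance and the parity of each factor force the linearised field tensor to have the same structure as $h$. In case II, the Bianchi identity fixes the ratio of its two components. Hence I and II are sectors.

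Appendix A shows that the quadratic action is $\frac{M_P^2}{8}\int h\mathcal Dh$, with

$$
\mathcal D_{\rm I}=A-2q(y+\tilde q)B_1,\qquad \mathcal D_{\rm II}=A-(y+\tilde q)B_2. \tag{4.1}
$$

The following entire functions do not depend on $\ell$:

$$
\begin{aligned}
A&=(c+8K^2f_1)y+y^2F_S(y)+2(y-2K)^2F_C(y)+4KyF_C(y+6K),\\
B_1&=3F_C(y-2K)-4F_C(y)+F_C(y+6K),\\
B_2&=y\big[F_S(y)-F_S(y+2K)\big]+\frac{2(y-2K)^2}{y}F_C(y)-2yF_C(y+6K)-8K^2f_1 .
\end{aligned} \tag{4.2}
$$

General relativity gives $\mathcal D=y$. At $K=0$, both sectors give $y\,a(y)$.

### 4.2 Number of degrees of freedom

We call the background *non-degenerate* if

$$
c\ne0\qquad\text{and}\qquad A'(0)=c+16K^2f_1+4KF_C(6K)\ne0 .
$$

For given form factors, both expressions are entire in $\Lambda$ and equal $1$ at $\Lambda=0$. Non-degeneracy thus holds outside a discrete set of $\Lambda$, and in particular for all small $\Lambda$.

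Unlike (3.2), the functions (4.2) contain shifted arguments. To handle them, put $\zeta=y/2K$, let $T$ be the shift $\zeta\mapsto\zeta+1$, and define

$$
L_1=T^4-4T+3=(T-1)^2(T^2+2T+3),
$$

$$
L_2=(\zeta-1)^3-\zeta^3T^2+\zeta(\zeta-1)T^3 .
$$

**Lemma 3.** *Let $V$ be a vector space over $\mathbb C(\zeta)$, with an additive map $T$ such that $T(\rho f)=\rho(\zeta+1)Tf$ for all $\rho\in\mathbb C(\zeta)$. If $L_1f=L_2f=0$, then $f=0$.*

*Proof.* We have

$$
(T-\mu)^k(\zeta f)=\zeta(T-\mu)^kf+kT(T-\mu)^{k-1}f .
$$

So $L_2$ preserves each generalised eigenspace of $T$. We may therefore treat separately the components of $f$ belonging to the roots $1$ and $-1\pm i\sqrt2$ of $L_1$.

For a simple root $\mu$, we have $Tf=\mu f$. Then $L_2$ multiplies $f$ by a polynomial with constant term $-1$, so $f=0$.

For the double root, put $b=(T-1)f$. Then $Tb=b$ and

$$
L_2f=-(2\zeta^2-2\zeta+1)f-(2\zeta^3-3\zeta^2+3\zeta)b. \tag{4.3}
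$$

Hence $f=\rho b$, where $\rho$ is rational and $\rho=-\zeta+O(1)$ at infinity. Applying $T-1$ gives $b=[\rho(\zeta+1)-\rho(\zeta)]\,b$. The bracket tends to $-1$, so it is not identically $1$. Thus $b=0$ and $f=0$. ∎

**Theorem 3.** *Let $\xi=0$, and let the Nariai background be non-degenerate. If $F_S$ or $F_C$ is not a polynomial, then in at least one of the sectors I and II, every $\ell\ge2$ with at most two exceptions carries infinitely many ghosts.*

*Proof.* Suppose each sector has three tame harmonics. Lemma 2 applies to both functions in (4.1). Since $A\not\equiv0$, the functions $A$, $B_1$ and $B_2$ all lie in one space $\mathbb C(y)e^\gamma$.

Put $F(\zeta)=F_C(2K\zeta)$, $\mathcal A=A/4K^2$, $\mathcal B=B_2/2K$ and $\kappa=(c+8K^2f_1)/2K$. From (4.2),

$$
\mathcal B(\zeta)-\frac{\mathcal A(\zeta)}\zeta=-\zeta F_S\big(2K(\zeta+1)\big)-2(\zeta+1)F(\zeta+3)-4Kf_1-\kappa .
$$

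Shift this back by one unit, multiply by $\zeta^2$, and add $(\zeta-1)\mathcal A$. The terms in $F_S$ cancel. Together with the definition of $B_1$, we obtain

$$
\begin{aligned}
L_1F&=TB_1,\\
2L_2F&=4Kf_1\zeta^2+\kappa\zeta+(\zeta-1)\mathcal A(\zeta)+\zeta^2\Big[\mathcal B(\zeta-1)-\frac{\mathcal A(\zeta-1)}{\zeta-1}\Big].
\end{aligned} \tag{4.4}
$$

*Case 1: $\gamma$ is constant.* The right-hand sides of (4.4) are rational. Apply Lemma 3 to the meromorphic functions modulo $\mathbb C(\zeta)$. It shows that $F$ is rational, and hence a polynomial. The formula for $A$ then makes $F_S$ a polynomial too, contrary to hypothesis.

*Case 2: $\gamma$ is non-constant.* Apply Lemma 3 to the meromorphic functions modulo $\mathcal E+\mathbb C(\zeta)$. It gives $F=r+e$, with $r$ rational and $e\in\mathcal E$. By (2.4), the rational parts of (4.4) satisfy

$$
L_1r=0,\qquad 2L_2r=4Kf_1\zeta^2+\kappa\zeta .
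$$

A pole of $r$ with largest real part could not cancel in $L_1r$, so $r$ is a polynomial. Since $T^2+2T+3$ is injective on polynomials, $r=a_0+b\zeta$.

By (4.3), the coefficients of $\zeta^3$ and $\zeta^0$ in $L_2r$ are $-4b$ and $-a_0$. Both must vanish, so $r=0$. Hence $f_1=\kappa=0$, which gives $c=0$ and contradicts non-degeneracy.

So one of the sectors has at most two tame harmonics, and Lemma 1 applies. ∎

The restriction on $\xi$ cannot simply be dropped. For $\xi=1$ and $F_C=0$, both kinetic functions equal $y[c+yF_S(y-2K)]$, which can be made tame, as in [6, 7]. Such models still fall under Theorem 1.

### 4.3 Form factors depending on $R$

Theorem 3 also covers form factors $F_i(\Box,R)$ of the kind used in [5] to remove the extra modes on de Sitter space. Let them be entire in $\Box$ and smooth in $R$, with any operator ordering, and take a Nariai solution with $\bar R=4K$.

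In sectors I and II, $R-\bar R$ is of second order. Since $\Box$ annihilates the background curvature, a term containing this factor contributes only a constant multiple of $\int\!\sqrt{-g}\,(R-\bar R)$. This changes $c$ and the relation between $K$ and $\Lambda$, and nothing else.

Equations (4.1), (4.2) and Theorem 3 therefore hold with $F_i(\,\cdot\,,\bar R)$, where $c$ is the total coefficient of $R$.

## 5 Conclusion

*Outline of results.* For the action (2.1), the number of modes per harmonic is finite on all Einstein static universes exactly when the theory is local. This remains true with the Lichnerowicz operator and with local curvature terms. For the d'Alembertian action, a non-polynomial Ricci or Weyl form factor already produces infinitely many ghosts on the Nariai vacuum, even if it depends on $R$. The finite count proposed in [3] therefore does not extend to general backgrounds, and the expectation of [11] holds for this class of actions.

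*Future work.* Three questions lie outside these results.

- The theorems concern the linearised equations defined by the power series of the form factors. We have not shown that the modes extend to non-linear solutions, and we have not studied prescriptions that discard them.
- For $\Lambda=0$, our backgrounds require matter.
- Non-minimal matter couplings such as those of [8], and general non-local terms of higher order in the curvature, are not covered.

## Appendix A: Second variation on Nariai spacetime

We use an orthonormal frame with $\delta e^\mu=\frac12h^\mu{}_\nu e^\nu$, and $\delta$ denotes the variation of frame components. The spin connection varies by

$$
\Omega_{\mu\nu\rho}=\tfrac12(\nabla_\rho h_{\mu\nu}-\nabla_\nu h_{\mu\rho}).
$$

For transverse $h$ on an Einstein space, $\nabla^\mu\nabla_\rho h_{\mu\nu}$ is symmetric in $\nu$ and $\rho$. Hence $\nabla^\mu\Omega_{\mu\nu\rho}=0$. From

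$$
\delta(\nabla_\mu C)=\nabla_\mu\delta C+\Omega_\mu\cdot\bar C
$$

we then obtain $\delta(\Box C)=\Box\,\delta C$, and the cross term in $(\nabla C)^2$ integrates to zero. By (2.2), the quadratic part of the Weyl term is

$$
\delta C\,F_C(\Box)\,\delta C-f_1|\Omega\cdot\bar C|^2. \tag{A.1}
$$

**Decomposition.** Split $\delta C$ into parts $C^{(s)}$, $s=0,1,2$, that have spin $s$ on each factor. On a tensor with spins $(s_1,s_2)$ built from $\phi Y$, the operator $\Box$ acts as

$$
y+K(s_1^2+s_2^2-2).
$$

The part $C^{(1)}$ is determined by $\chi_{cA}=g^{ab}\delta C_{aAbc}$, and $|C^{(1)}|^2=16\chi_{aA}\chi^{aA}$.

Rotations within either factor leave $\bar C$ fixed. A mixed rotation $\Theta_{aA}$ produces a spin-one tensor with $\chi=\pm K\Theta$. Therefore $|\Omega\cdot\bar C|^2=16K^2|\Omega_{\mu aA}|^2$.

**Components.** The mixed connection components are

$$
\Omega_{baA}=-\tfrac12\nabla_av_b\,w_A,\qquad
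\Omega_{BaA}=\tfrac12\big(v_a\nabla_Aw_B-\nabla_a\psi\,\tau_{AB}\big).
$$

Since $\bar R_{aA\lambda\mu}=0$, we have $\delta R_{aA\lambda\mu}=\nabla_\lambda\Omega_{\mu aA}-\nabla_\mu\Omega_{\lambda aA}$. Thus

$$
\delta R_{aAbB}=\big(\nabla_{(a}v_{b)}-\tfrac12\nabla_a\nabla_b\psi\big)\tau_{AB}-\nabla_{[a}v_{b]}\nabla_{[A}w_{B]}, \tag{A.2}
$$

$$
\chi_{cA}=-\tfrac12\big(\nabla^a\nabla_av_c-\nabla_c\nabla^av_a\big)w_A-\tfrac12\delta S_{cA}.
$$

This gives $\chi_{aA}=\frac14(p-q)h_{aA}$ in sector I and $\chi_{aA}=-\frac14(p+q)h_{aA}$ in sector II.

The part of the first term of (A.2) that is trace-free in $ab$ gives $C^{(2)}$, and it occurs in four index positions. In sector II, its $dS_2$ factor is $-y/\tilde q$ times the trace-free part of $\nabla_a\nabla_b\phi$.

The second term gives $C^{(0)}$. It occurs in four positions, and twice more with a factor $2$ in $\delta R_{abAB}$ and $\delta R_{ABab}$, for a total weight of $12$. The parity-even scalar part vanishes.

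**Norms.** Integration by parts on $dS_2$ gives $|\nabla v|^2=(p-K)|v|^2$. The symmetric trace-free part of $\nabla v$ has squared norm $\frac12(p-2K)|v|^2$. In sector I, the antisymmetric part has squared norm $\frac12p|v|^2$. The sector I formulas also hold for $w$, with $q$ in place of $p$.

In units of $\int h_{aA}h^{aA}$, the integrated squares are as follows.

| Tensor | Eigenvalue of $\Box$ | Sector I | Sector II |
|---|---|---|---|
| $h_{AB}$ | $y+2K$ | $0$ | $2p/\tilde q$ |
| $C^{(0)}$ | $y-2K$ | $3pq$ | $0$ |
| $C^{(1)}$ | $y$ | $(p-q)^2$ | $(p+q)^2$ |
| $C^{(2)}$ | $y+6K$ | $(p-2K)\tilde q$ | $(p-2K)y^2/\tilde q$ |
| $\Omega_{\mu aA}$ | not needed | $-y/4$ | $y(y-p)/4\tilde q$ |

The total $|h|^2$ is $2$ in sector I and $-2y/\tilde q$ in sector II.

**Result.** The Einstein term contributes $\frac c4y|h|^2$, and the Ricci term contributes $\frac14y^2\,hF_S(\Box)h$. Adding (A.1) and dividing by $|h|^2/4$ gives

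$$
\begin{aligned}
\mathcal D_{\rm I}={}&cy+y^2F_S(y)+8K^2f_1y\\
&+2\big[3pqF_C(y-2K)+(p-q)^2F_C(y)+(p-2K)\tilde qF_C(y+6K)\big],\\[4pt]
\mathcal D_{\rm II}={}&cy-y\big[\tilde qF_S(y)+pF_S(y+2K)\big]+8K^2f_1(y-p)\\
&-\frac{2\tilde q(p+q)^2}{y}F_C(y)-2y(p-2K)F_C(y+6K).
\end{aligned}
$$

Using $p+q=2K-y$, these become $A+2pqB_1$ and $A+pB_2$. Substituting $p=-(y+\tilde q)$ gives (4.1).
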